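\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\Pi^\nabla_p}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Divergence of the standard $hp$ Virtual Element Method\\ for analytic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Virtual Element Method with its standard stabilization, built on nodal values and monomial moments, as the degree $p$ grows. We prove that the stability constant decays exponentially in $p$ on every shape regular polygon. On every mesh of such polygons there are solutions, real analytic in the whole plane, for which the method diverges exponentially in exact arithmetic. Convergence holds if the strip of analyticity is wide compared with the mesh size $h$. For solutions in $H^{k+1}$ on quasiuniform meshes, the worst case error for large $p$ lies between $h^ke^{bp}$ and $h^ke^{Bp}$, with $b,B>0$. The same results hold for the usual stabilizations that involve only boundary values.
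\end{abstract}

\section{Introduction}

The Virtual Element Method (VEM) \cite{volley,hitch} extends conforming Finite Elements to polygonal meshes. Its shape functions are never evaluated. The energy of their polynomial part is computed exactly, and the remaining energy is replaced by a stabilizing form. The standard choice, often called ``dofi-dofi'', is the Euclidean product of the degrees of freedom, which are nodal values and moments against scaled monomials.

The $hp$ analysis of the method was started by Beir\~ao da Veiga, Chernov, Mascotto and Russo \cite{hp}. They obtained the rate $(h/p)^k$ for solutions in $H^{k+1}$ and exponential convergence for analytic solutions, assuming a stabilization that is uniform in $p$. Their computations used the standard form. They noted that this form is not guaranteed to satisfy the assumption, found it robust in their tests, and left its analysis open.

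Stability bounds that are algebraic in $p$ were later proved for two other choices: a form containing the $L^2$ projection \cite{corner}, and the dofi-dofi form with moments against an $L^2$-orthonormal basis \cite{AMV}; see the survey \cite{survey}. For fixed $p$, the internal moments can be omitted from the stabilization \cite{BLR,BS}. Two dimensional experiments with several stabilizations suggest that the ratio of the stability constants grows more slowly than $p$; see \cite[Section 2.1]{ill}. A loss of accuracy at high degree has been observed in three dimensions \cite{BDR}. To our knowledge, it was not known whether the original method converges as $p\to\infty$.

We show that in general it does not, even on triangles and squares. First, its stability constant is exponentially small in $p$ on every element (Theorem \ref{thm:stab}). Second, up to powers of $p$ and a loading term, its error is the best approximation error by polynomials that solve the projected differential equation exactly (Theorem \ref{thm:two}). Third, on quasiuniform meshes, the factor $p^{-k}$ of \cite{hp} must be replaced by a factor that grows exponentially (Theorem \ref{thm:sob}). Our main result is a Runge phenomenon (Theorem \ref{thm:runge}): on every mesh there are real analytic solutions for which both the discrete solution and its computable polynomial projection diverge exponentially, in $H^1$ and in $L^2$. This has nothing to do with rounding errors.

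The cause is a gap between two known corner effects. At a convex corner of opening $\omega$, general polynomials resolve the length scale $p^{-2}$, which gives the doubled convergence rate of Babu\v ska and Suri \cite{BabSuri}. Harmonic polynomials resolve only the scale $p^{-(2-\omega/\pi)}$; compare Melenk \cite{Melenk}. We use this gap to build polynomials that have an exponentially small Laplacian and yet are orthogonal to all harmonic polynomials. These are spurious modes of the method.

Sections \ref{sec:model} and \ref{sec:vem} recall the problem and the scheme. Section \ref{sec:stab} treats stability, Section \ref{sec:app} the error estimates, and Section \ref{sec:runge} analytic solutions. The Appendix gives an explicit rate on squares and extends the instability to polyhedra.

\section{The model problem}\label{sec:model}

Let $\Omega\subset\R^2$ be a simply connected polygon and $f\in L^2(\Omega)$. We seek $u\in H^1_0(\Omega)$ such that
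\begin{equation}\label{eq:P}
a(u,v):=(\nabla u,\nabla v)_{0,\Omega}=(f,v)_{0,\Omega}\qquad\forall v\in H^1_0(\Omega).
\end{equation}
We use the usual Sobolev notation, and $\|\cdot\|_{\infty,D}$ is the supremum norm on $D$. Since we are concerned with exponential effects, we write
\[
X\lesssim Y\ \text{ if }\ X\le CY,\qquad\qquad X\preceq Y\ \text{ if }\ X\le Cp^mY .
\]
Here $C$ and $m$ may depend on $\Omega$, on the constants in the assumptions below and on the Sobolev index $k$. They do not depend on $h$, $p$, the element or the functions involved. ``For large $p$'' means for $p\ge p_0$, where $p_0$ has the same dependence unless we say otherwise.

\section{Virtual Elements for the Poisson problem}\label{sec:vem}

Let $\Th$ be a conforming partition of $\Omega$ into finitely many simple polygons $K$ of diameter $h_K$. Set $h=\max h_K$ and $h_{\min}=\min h_K$. As in \cite{hp}, we assume:
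\begin{itemize}
\item[(\textbf{D1})] each $K$ is star-shaped with respect to a ball of radius $\gamma h_K$;
\item[(\textbf{D2})] distinct vertices of $K$ are at distance at least $\widetilde\gamma h_K$.
\end{itemize}
Then $K$ is a union of boundedly many shape regular triangles of size comparable to $h_K$, and elements that touch have comparable diameters. Moreover there are $\omega_0\in(0,\pi/2]$ and $r_0\in(0,\widetilde\gamma)$, depending only on $\gamma$ and $\widetilde\gamma$, such that within distance $r_0h_K$ of any vertex $K$ is a sector of opening at least $\omega_0$.

Let $p\ge2$ and let $\PP_p$ denote the polynomials of total degree at most $p$. Let $\mathbb B_p(\partial K)$ be the continuous functions on $\partial K$ that are polynomials of degree at most $p$ on each edge. The spaces of \cite{volley} are
\begin{gather*}
V_h(K)=\{v\in H^1(K):\ \Delta v\in\PP_{p-2},\ v|_{\partial K}\in\mathbb B_p(\partial K)\},\\
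V_h=\{v\in H^1_0(\Omega):\ v|_K\in V_h(K)\ \ \forall K\in\Th\}.
\end{gather*}
The local degrees of freedom $\mathrm{dof}_j$ are the values at the Gau\ss--Lobatto nodes of the edges, vertices included, and the moments
\[
\frac1{|K|}\int_Kv\,m_\alpha,\qquad m_\alpha(x)=\Big(\frac{x-x_K}{h_K}\Big)^\alpha,\quad|\alpha|\le p-2,
\]
where $x_K$ is the barycenter. Let $a^K$ be the restriction of $a$ to $K$. The projection $\Pn v\in\PP_p$ is defined by $a^K(v-\Pn v,q)=0$ for all $q\in\PP_p$ and $\int_K(v-\Pn v)=0$. Given a symmetric bilinear form $S^K$, put
\[
a_h^K(v,w)=a^K(\Pn v,\Pn w)+S^K(v-\Pn v,w-\Pn w),\qquad a_h=\sum_Ka_h^K .
\]
Let $P^0_{p-2}$ be the elementwise $L^2$ projection onto $\PP_{p-2}$ and $f_h=P^0_{p-2}f$. The discrete solution $u_h\in V_h$ satisfies
\begin{equation}\label{eq:Ph}
a_h(u_h,v)=(f_h,v)_{0,\Omega}\qquad\forall v\in V_h .
\end{equation}
The \emph{standard method} is the one with
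\begin{equation}\label{eq:dofi}
S^K(v,w)=\sum_j\mathrm{dof}_j(v)\,\mathrm{dof}_j(w).
\end{equation}
We treat all stabilizations with the following property:
\begin{itemize}
\item[(\textbf{S})] $h_K^{-1}\|w\|_{0,\partial K}^2\preceq S^K(w,w)\preceq h_K^{-1}\|w\|_{0,\partial K}^2$ for all $w\in V_h(K)$ with $\Pn w=0$.
\end{itemize}
Lemma \ref{lem:S} shows that \eqref{eq:dofi} is one of them. After that lemma, (\textbf{D1}), (\textbf{D2}) and (\textbf{S}) are standing assumptions.

We write $\tn{v}_K^2=a_h^K(v,v)$ and $\tn v^2=\sum_K\tn v_K^2$, and denote the broken seminorms by $|v|_{h,j}^2=\sum_K|v|_{j,K}^2$. The \emph{stability constant} $\alpha_*(K)$ is the minimum of $\tn v_K^2/|v|_{1,K}^2$ over the nonconstant $v\in V_h(K)$.

\section{Stability results}\label{sec:stab}

The $H^1$ seminorm and assumption (\textbf{S}) are invariant under dilation, so in this section $h_K=1$. Unless stated otherwise, the origin is the center of the ball in (\textbf{D1}).

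\subsection{Auxiliary polynomial results}

We use freely the classical inverse inequalities
\[
\|q\|_{W^{2,\infty}(K)}\preceq\|q\|_{0,K}\preceq\|q\|_{H^{-1}(K)},\qquad
\|v\|_{W^{1,\infty}(\partial K)}\preceq\|v\|_{0,\partial K},
\]
for $q\in\PP_{2p}$ and $v\in\mathbb B_p(\partial K)$. For the negative norm on polygons, see \cite{corner}. The last inequality implies that the harmonic extension $\mathcal Hv$ of $v|_{\partial K}$ satisfies
\begin{equation}\label{eq:H}
|\mathcal Hv|_{1,K}\preceq\|v\|_{0,\partial K}.
\end{equation}

\begin{lem}\label{lem:growth}
Let $r\in\PP_n$. For $t\ge1$,
\begin{equation}\label{eq:dil}
\|r\|_{\infty,tK}\le e^{2n\sqrt{t-1}}\|r\|_{\infty,K}.
\end{equation}
There is $C_1=C_1(\gamma)$ such that, for $x,y\in\R^2$ with $|y|\le1$,
\begin{equation}\label{eq:growth}
|r(x+iy)|\le\exp\big(C_1n(\dist(x,K)^{1/2}+|y|^{1/4})\big)\|r\|_{\infty,K}.
\end{equation}
\end{lem}
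\begin{proof}
Chebyshev's inequality on rays from the origin gives \eqref{eq:dil}, since the Chebyshev polynomial satisfies $T_n(2t-1)\le e^{2n\sqrt{t-1}}$. For $t=1+\dist(x,K)/\gamma$, the point $x/t$ is a convex combination of a point of $\overline K$ and a point of the closed ball in (\textbf{D1}). Hence $x\in t\overline K$, and \eqref{eq:growth} follows for $y=0$. For $y\neq0$, apply this case to the polynomial $t\mapsto r(x+t|y|^{-1/2}y)$ on $[-1,1]$. By Bernstein's lemma, its modulus at $t=i|y|^{1/2}$ is at most $e^{n|y|^{1/2}}$ times its maximum on $[-1,1]$.
\end{proof}

\begin{lem}\label{lem:disc}
Let $D$ be a disc of radius one and $r\in\PP_{p-2}$. There is $\zeta\in\PP_p$ with $\Delta\zeta=r$ and $\|\nabla\zeta\|_{\infty,D}\lesssim\|r\|_{\infty,D}$. In particular, $\Delta\zeta=r$ has a solution in $\PP_p$ with
\begin{equation}\label{eq:rinv}
|\zeta|_{1,K}\preceq e^{C_1p}\|r\|_{0,K}.
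\end{equation}
\end{lem}
\begin{proof}
Let $x_0$ be the center of $D$. The Laplacian maps $(1-|x-x_0|^2)\PP_{p-2}$ into $\PP_{p-2}$. It is injective there by the maximum principle, hence bijective. So the solution of $\Delta\zeta=r$ in $H^1_0(D)$ lies in $\PP_p$. Its gradient is bounded as claimed, because the Green function of $D$ satisfies $|\nabla_xG(x,x')|\lesssim|x-x'|^{-1}$. For \eqref{eq:rinv}, take $x_0=0$ and use \eqref{eq:growth}.
\end{proof}

\subsection{First bounds on the discrete bilinear form}

If $\Pn w=0$, integration by parts gives
\begin{equation}\label{eq:ker}
(w,\Delta\zeta)_{0,K}=(w,\partial_n\zeta)_{0,\partial K}\qquad\forall\zeta\in\PP_p .
\end{equation}
The trace of $w$ therefore determines its moments. That the trace suffices for fixed $p$ is due to \cite{BLR}. The next two lemmas follow that idea and keep track of $p$.

\begin{lem}\label{lem:S}
Assumption (\textbf{S}) holds for the standard form \eqref{eq:dofi}, for the same form without the internal moments, and for the tangential form $h_K(\partial_sv,\partial_sw)_{0,\partial K}$ considered in \cite{BLR,BS}.
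\end{lem}
\begin{proof}
Let $\Pn w=0$. On each edge, the Gau\ss--Lobatto quadrature of $w^2$ is at least its integral \cite{BM}, and the weights are at most one. This gives the lower bound for the first two forms. The sum of the squared nodal values is $\lesssim p\|w\|_{\infty,\partial K}^2\preceq\|w\|_{0,\partial K}^2$.

The unit disc centered at $x_K$ contains $K$, and $|m_\alpha|\le1$ on it. Lemma \ref{lem:disc} and \eqref{eq:ker} give $|(w,m_\alpha)_{0,K}|\lesssim\|w\|_{0,\partial K}$. There are fewer than $p^2$ moments, so the upper bound follows.

Finally, \eqref{eq:ker} with $\zeta=|x|^2/2$ gives $\int_{\partial K}w\,x\cdot n=2\int_Kw=0$. Since $x\cdot n>0$, the function $w$ vanishes somewhere on $\partial K$. Thus $\|w\|_{0,\partial K}\lesssim\|\partial_sw\|_{0,\partial K}\preceq\|w\|_{0,\partial K}$.
\end{proof}

\begin{lem}\label{lem:crude}
For all $v\in V_h(K)$ we have $\tn v_K\preceq|v|_{1,K}\preceq e^{C_1p}\tn v_K$.
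\end{lem}
\begin{proof}
It suffices to consider $w$ with $\Pn w=0$. The first bound follows from (\textbf{S}) and the trace and Poincar\'e inequalities. For the second, \eqref{eq:rinv} and $\|\Delta w\|_{H^{-1}(K)}\le|w|_{1,K}$ provide $\zeta\in\PP_p$ with $\Delta\zeta=\Delta w$ and $|\zeta|_{1,K}\preceq e^{C_1p}|w|_{1,K}$. As $w-\zeta$ is harmonic, \eqref{eq:H} yields
\[
|w|_{1,K}^2=a^K(w,w-\zeta)=a^K(\mathcal Hw,w-\zeta)\preceq e^{C_1p}\|w\|_{0,\partial K}|w|_{1,K}.
\]
We conclude by (\textbf{S}).
\end{proof}

Let $\HH_p$ be the harmonic polynomials in $\PP_p$, and set
\[
Z_p(K)=\{q\in\PP_p:\ a^K(q,\eta)=0\ \ \forall\eta\in\HH_p\}.
\]

\begin{lem}\label{lem:bubble}
For each $q\in Z_p(K)$ there is $v_q\in V_h(K)\cap H^1_0(K)$ with $\nabla\Pn v_q=\nabla q$ and $\tn{v_q}_K\preceq|q|_{1,K}$. Moreover,
\begin{equation}\label{eq:alpha}
\alpha_*(K)^{1/2}\min_{\eta\in\HH_p}|q-\eta|_{1,K}\preceq\|\Delta q\|_{0,K}\qquad\forall q\in\PP_p .
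\end{equation}
\end{lem}
\begin{proof}
For $q\in Z_p(K)$, the functional $\Delta\zeta\mapsto-a^K(q,\zeta)$ is well defined on $\Delta\PP_p=\PP_{p-2}$. Let $v_q$ have zero trace and these moments. Then $a^K(v_q,\zeta)=-(v_q,\Delta\zeta)_{0,K}=a^K(q,\zeta)$ for all $\zeta\in\PP_p$, so $\nabla\Pn v_q=\nabla q$. Also $\int_K\Pn v_q=\int_Kv_q=-a^K(q,|x|^2/4)$. Hence
\[
\|v_q-\Pn v_q\|_{0,\partial K}=\|\Pn v_q\|_{0,\partial K}\lesssim|q|_{1,K},
\]
and (\textbf{S}) gives the bound on $\tn{v_q}_K$. It is enough to prove \eqref{eq:alpha} for $q\in Z_p(K)$, and then
\[
|q|_{1,K}^2=-(\Delta q,v_q)_{0,K}\lesssim\|\Delta q\|_{0,K}|v_q|_{1,K}\preceq\alpha_*(K)^{-1/2}\|\Delta q\|_{0,K}|q|_{1,K}.\qedhere
\]
\end{proof}

\subsection{A spurious polynomial mode}

Let $\theta\in[\pi/4,\pi/2)$. We call a vertex $A$ of $K$ \emph{$\theta$-exposed} if $K$ lies in a cone with apex $A$ and half-opening $\theta$. The following construction is the core of the paper. Its constants may also depend on $\theta$.

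\begin{lem}\label{lem:mode}
Let $e$ be an edge of $K$ with a $\theta$-exposed endpoint. There is $b_0=b_0(\gamma,\widetilde\gamma,\theta)\in(0,1)$ such that, for large $p$, some $q\in Z_p(K)$ satisfies
\[
|q|_{1,K}=1,\qquad\|\Delta q\|_{\infty,K}+\|\nabla q\|_{\infty,\partial K\setminus e}\le e^{-b_0p}.
\]
\end{lem}
\begin{proof}
Identify $\R^2$ with $\mathbb C$. After an isometry, the exposed vertex is $0$, the edge $e$ lies on the positive real axis, and $K$ coincides in $\{|z|<r_0\}$ with the sector $0<\arg z<\omega$. Moreover $K\subset\{|\arg z-\beta|\le\theta\}$ for some $\beta$. Thus $\omega_0\le\omega<\pi$ and $|\omega-\beta|\le\theta$. Put
\[
\mu=\sqrt{\cos(\omega_0/2)},\qquad R=\frac{1+\mu}{1-\mu},\qquad M=1+\frac4{\cos\theta},\qquad\kappa=\frac{|\log\mu|}{4\log M}<\frac12 .
\]
Let $0<\delta\le r_0/(3R)$, to be fixed in Step 3, and define $s>0$ by $\sinh^2s=\delta\cos^3\theta$. Consider
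\[
\psi(z)=\frac{1+e^{i\omega}}2\,\frac{z+\delta}{z+\delta e^{i\omega}},\qquad\varphi=\psi^N,\qquad N=\Big\lfloor\frac{sp}{2\log M}\Big\rfloor .
\]
Then $\varphi(\delta)=1$. The first factor of $\psi$ has modulus at most $\mu^2$. The second has modulus at most $1$ on the ray $\arg z=\omega$, and at most $(R+1)/(R-1)=1/\mu$ for $|z|\ge R\delta$. Hence
\begin{equation}\label{eq:small}
|\varphi|+|\varphi'|\preceq\mu^N\lesssim e^{-2\kappa sp}\quad\text{on }\ \Sigma=\{|z|\ge R\delta\}\cup\{te^{i\omega}:t\ge0\}.
\end{equation}
The set $\Sigma$ contains all of $\partial K$ except the segment $(0,R\delta)\subset e$.

\emph{Step 1: approximation by general polynomials.}
Introduce affine coordinates by $z=e^{i\beta}(\xi_1e^{i\theta}+\xi_2e^{-i\theta})$. On $K$ we have $\xi_1,\xi_2\in[0,\ell]$ with $\ell=1/\cos\theta$. Now let $\xi_1,\xi_2$ be complex and range over the Bernstein ellipse
\[
\{\tfrac\ell2(1+\cos(t+it')):\ t\in\R,\ |t'|\le s\}.
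\]
For $\xi$ in this ellipse, the Cauchy--Schwarz inequality gives
\[
\Re(e^{\pm i\theta}\xi)\ge\frac\ell2\Big(\cos\theta-\sqrt{\cos^2\theta+\sinh^2s}\Big)\ge-\frac{\sinh^2s}{4\cos^2\theta}=-\frac{\delta\cos\theta}4 .
\]
Therefore $\Re\big(e^{-i\beta}(z+\delta e^{i\omega})\big)\ge\frac12\delta\cos\theta$, which implies $|\psi|\le M$. So $\varphi$ is holomorphic in $(\xi_1,\xi_2)$ on the product of the ellipses, and bounded there by $M^N\le e^{sp/2}$. Its tensor Chebyshev coefficient of index $(j_1,j_2)$ is then at most $4e^{sp/2-s(j_1+j_2)}$ in modulus. Keeping the terms with $j_1+j_2\le p$ and using Markov's inequality on the others, we get a complex valued polynomial $\varphi_p$ of total degree at most $p$ with
\begin{equation}\label{eq:cheb}
\|\varphi-\varphi_p\|_{W^{2,\infty}(K)}\preceq e^{-sp/2}.
\end{equation}

\emph{Step 2: growth of polynomials in $z$.}
Let $\lambda=\pi/(2\pi-\omega_0)$, so that $\lambda>1/2$. We claim that there is $C_2=C_2(r_0,\omega_0)$ such that every polynomial $F(z)$ of degree at most $p$ satisfies
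\begin{equation}\label{eq:BW}
|F(z)|\le\exp(C_2p|z|^\lambda)\|F\|_{\infty,K}\qquad\text{for }|z|\le r_0/3 .
\end{equation}
This is a case of the Bernstein--Walsh inequality \cite{Ransford}. Put $\tilde z=e^{-i\omega_0/2}z$. The lens $|\arg(\tilde z/(r_0-\tilde z))|<\omega_0/2$ is contained in $K$. The function $W=(\tilde z/(\tilde z-r_0))^\lambda$ maps its exterior conformally onto the right half-plane, with $W(\infty)=1$. Hence $\Phi=(1+W)/(1-W)$ has modulus one on the boundary of the lens and a simple pole at infinity. The maximum principle for $F/\Phi^p$ gives $|F|\le|\Phi|^p\|F\|_{\infty,K}$ outside the lens. For $|z|\le r_0/3$ we have $|W|\le(3|z|/(2r_0))^\lambda\le2^{-1/2}$, and so $\log|\Phi|\le3|W|$. This proves \eqref{eq:BW}.

\emph{Step 3: almost orthogonality.}
As $\delta\to0$, the number $s$ is of exact order $\delta^{1/2}$. Since $\lambda>1/2$, we can fix $\delta$ so small that
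\begin{equation}\label{eq:delta}
C_2(R\delta)^\lambda\le\kappa s .
\end{equation}
Let $\eta\in\HH_p$ and write $\eta=\Re F$, with $F$ a polynomial in $z$ of degree at most $p$. Then $|F'|=|\nabla\eta|$. On $e$, the normal derivative $\partial_n\eta$ coincides with the polynomial
\[
G(z)=\big(F'(z)-\overline{F'(\bar z)}\big)/(2i).
\]
By \eqref{eq:BW} and \eqref{eq:delta}, $|G(z)|\le e^{\kappa sp}\|\nabla\eta\|_{\infty,K}$ for $|z|\le R\delta$.

The function $\varphi G$ has no pole in the closed sector $0\le\arg z\le\omega$. In $\int_0^{R\delta}\varphi G\,dz$ we may thus replace the path by the segment from $0$ to $R\delta e^{i\omega}$, followed by the circular arc to $R\delta$. The new path lies in $\Sigma$, as does the rest of $\partial K$. From \eqref{eq:small} we obtain
\begin{equation}\label{eq:orth}
\Big|\int_{\partial K}\varphi\,\partial_n\eta\Big|\preceq e^{-\kappa sp}\|\nabla\eta\|_{\infty,K}\preceq e^{-\kappa sp}|\eta|_{1,K}.
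\end{equation}

\emph{Step 4: conclusion.}
Let $q_0=\Re\varphi_p$, and choose $\eta_0\in\HH_p$ such that $q_1=q_0-\eta_0\in Z_p(K)$. Then
\[
|\eta_0|_{1,K}^2=a^K(q_0,\eta_0)=\int_{\partial K}q_0\,\partial_n\eta_0,
\]
so \eqref{eq:cheb} and \eqref{eq:orth} give $\|\nabla\eta_0\|_{\infty,K}\preceq|\eta_0|_{1,K}\preceq e^{-\kappa sp}$. Since $\Re\varphi$ is harmonic in $K$, \eqref{eq:small} and \eqref{eq:cheb} yield
\[
\|\Delta q_1\|_{\infty,K}+\|\nabla q_1\|_{\infty,\partial K\setminus e}\preceq e^{-\kappa sp}.
\]
They also yield $q_1(\delta)-q_1(0)\ge1/2$ for large $p$, whence $1\lesssim\|\nabla q_1\|_{\infty,K}\preceq|q_1|_{1,K}$. Take $q=q_1/|q_1|_{1,K}$ and $b_0=\kappa s/2$.
\end{proof}

\subsection{$p$ estimate of the stability constant}

\begin{thm}\label{thm:stab}
There are $b,B>0$, depending only on $\gamma$ and $\widetilde\gamma$, such that for large $p$
\[
e^{-Bp}\le\alpha_*(K)\le e^{-bp}\qquad\forall K\in\Th .
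\]
\end{thm}
\begin{proof}
The lower bound follows from Lemma \ref{lem:crude}. For the upper bound, let $A,A'$ be vertices with $|A-A'|=h_K=1$. Every vertex $P\ne A$ satisfies $|P-A'|\le1$, so
\[
(P-A)\cdot(A'-A)\ge\tfrac12|P-A|^2\ge\tfrac12\widetilde\gamma|P-A|.
\]
Thus $A$ is $\theta$-exposed with $\cos\theta=\widetilde\gamma/2$. Insert the polynomial of Lemma \ref{lem:mode} in \eqref{eq:alpha}.
\end{proof}

\section{Approximation results}\label{sec:app}

A small stability constant need not produce a large error. In this section we identify the quantity that governs the error, and then build solutions that excite the spurious mode.

\subsection{A two-sided error bound}

Let $u$ and $u_h$ solve \eqref{eq:P} and \eqref{eq:Ph}. Define
\begin{align*}
\mathcal E^2&=|u-\Pn u_h|_{h,1}^2+\tn{u_h-\Pn u_h}^2,\\
\mathcal D&=\min\{|u-u_\pi|_{h,1}:\ u_\pi|_K\in\PP_p\ \text{ and }\ {-\Delta u_\pi}=f_h\text{ in }K,\ \ \forall K\in\Th\}.
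\end{align*}
Let $\mathcal F_h$ be the supremum of $(f-f_h,v)_{0,\Omega}/|v|_{1,\Omega}$ over $v\in V_h\setminus\{0\}$.

\begin{thm}\label{thm:two}
We have $\mathcal D\preceq\mathcal E\preceq\mathcal D+\mathcal F_h$.
\end{thm}
\begin{proof}
By adding harmonic polynomials, we find a $u_\pi$ that is admissible for $\mathcal D$ and satisfies $q:=u_\pi-\Pn u_h\in Z_p(K)$ on each $K$. Test \eqref{eq:Ph} with $v_q$, extended by zero. Since $(f_h,v_q)_{0,K}=a^K(u_\pi,q)$, we get
\[
|q|_{1,K}^2=S^K(u_h-\Pn u_h,v_q-\Pn v_q)\preceq\tn{u_h-\Pn u_h}_K|q|_{1,K}.
\]
The triangle inequality gives $\mathcal D\preceq\mathcal E$.

Now let $u_\pi$ attain $\mathcal D$, with $u-u_\pi$ of zero mean on each element. Denote by $[u_\pi]$ its jump across an interior edge, or its trace on a boundary edge. As $u\in H^1_0(\Omega)$, the trace inequality gives $\sum_e|e|^{-1}\|[u_\pi]\|_{0,e}^2\lesssim\mathcal D^2$.

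Define $u_I\in V_h$ by averaging the values of $u_\pi$ at the nodes not on $\partial\Omega$ and requiring, as in \cite{hp}, that $\Delta u_I=\Delta u_\pi$ in each element. The value of $u_I-u_\pi$ at a node is bounded by the sum of the moduli of the jumps at that node. The inverse inequalities and \eqref{eq:H} then give $\tn{u_I-u_\pi}\preceq|u_I-u_\pi|_{h,1}\preceq\mathcal D$.

For $v\in V_h$, set $\tilde v=\Pn v+\mathcal H(v-\Pn v)$ on each element. Then $\tilde v\in V_h$, and $|\tilde v|_{1,\Omega}\preceq\tn v$ by (\textbf{S}) and \eqref{eq:H}. Since $v-\tilde v\in H^1_0(K)$, the constraint on $u_\pi$ gives $(f_h,v-\tilde v)_{0,K}=a^K(u_\pi,v-\tilde v)$. Therefore
\begin{align*}
\sum_Ka_h^K(u_h-u_\pi,v)&=(f_h,v)_{0,\Omega}-\sum_Ka^K(u_\pi,v)\\
&=(f_h-f,\tilde v)_{0,\Omega}+\sum_Ka^K(u-u_\pi,\tilde v)\preceq(\mathcal F_h+\mathcal D)\tn v .
\end{align*}
Taking $v=u_h-u_I$ yields $\tn{u_h-u_\pi}\preceq\mathcal F_h+\mathcal D$. It remains to note that $\tn{u_h-u_\pi}^2=|\Pn u_h-u_\pi|_{h,1}^2+\tn{u_h-\Pn u_h}^2$.
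\end{proof}

\begin{cor}\label{cor:upper}
If $u\in H^2(\Omega)$, then for every piecewise polynomial $r$ of degree at most $p$,
\[
|u-\Pn u_h|_{h,1}+|u-u_h|_{1,\Omega}\preceq e^{2C_1p}\big(|u-r|_{h,1}+h|u-r|_{h,2}\big).
\]
\end{cor}
\begin{proof}
On each element, add to $r$ the solution of $\Delta\zeta=P^0_{p-2}\Delta(u-r)$ given by \eqref{eq:rinv}. This shows that $\mathcal D\preceq|u-r|_{h,1}+e^{C_1p}h|u-r|_{h,2}$. Next, $\mathcal F_h\lesssim h\|f-f_h\|_{0,\Omega}\lesssim h|u-r|_{h,2}$. Finally, $|u-u_h|_{1,\Omega}\preceq e^{C_1p}\mathcal E$ by Lemma \ref{lem:crude}.
\end{proof}

\subsection{Solutions that excite the spurious mode}\label{sec:excite}

Let $A$ be a vertex of the convex hull of $\Omega$. Let $e\subset\partial\Omega$ be a mesh edge ending at $A$, and let $K$ be the element containing $e$. Then $A$ is $\theta$-exposed, with $\theta$ depending only on $\Omega$. In this subsection we rescale and translate $\Omega$ so that $h_K=1$ and the ball in (\textbf{D1}) is centered at the origin.

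With $b_0$ from Lemma \ref{lem:mode}, put
\[
\varepsilon=b_0/12,\qquad K'=(1-\varepsilon^2)K,\qquad d(x)=\dist(x,K'),\qquad d_0=\gamma\varepsilon^2/2 .
\]
By (\textbf{D1}), $d\ge2d_0$ outside $K$. Fix $\tau\ge1$ such that
\begin{equation}\label{eq:tau}
\tau d_0^2\ge8(C_1+1),\qquad 2C_1\sqrt t\le\tau t^2/2\quad\text{for }t\ge2d_0 .
\end{equation}
We need three auxiliary functions.
\begin{itemize}
\item The cutoff $\chi_0\in C_c^\infty(K)$ takes values in $[0,1]$, equals $1$ where $d\le d_0$, and has derivatives bounded in terms of $d_0$.
\item The polynomial $g$ is a product of $J$ nonzero affine functions, one vanishing on each of the $J$ sides of $\Omega$. It is normalized by $\|g\|_{\infty,K}=1$.
\item The entire function $\chi$ is
\[
\chi(x)=\frac{\tau p}\pi\int_{K'}\exp\big(-\tau p\,((x_1-\xi_1)^2+(x_2-\xi_2)^2)\big)\,d\xi .
\]
\end{itemize}
The function $\chi$ is positive on $\R^2$. On $K'$ we have $\chi\gtrsim1$, since $K'$ satisfies a uniform interior cone condition. Integrating the Gaussian outside a disc of radius $d(x)$ gives
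\begin{equation}\label{eq:chi}
|\chi(x+iy)|\le\exp\big(\tau p(|y|^2-d(x)^2)\big),\qquad x,y\in\R^2 .
\end{equation}

\begin{lem}\label{lem:onto}
For large $p$ and every $r\in\PP_{p-2}$ there are $\zeta,\sigma\in\PP_p$ such that, on $K$,
\[
r=\Delta\zeta+P^0_{p-2}\Delta(\chi_0\chi g^2\sigma),\qquad\|\zeta\|_{0,K}+\|\sigma\|_{0,K}\preceq e^{6\varepsilon p}\|r\|_{0,K}.
\]
\end{lem}
\begin{proof}
Let $L:\PP_{p-2}\to\PP_p$ be the $L^2(K)$ adjoint of $\Delta:\PP_p\to\PP_{p-2}$. For $w\in\PP_{p-2}$ set $\zeta_w(x)=\frac14|x|^2\int_0^1w(tx)\,dt$. A computation on homogeneous polynomials gives the Almansi-type identity
\[
\Delta\zeta_w=w+\tfrac14|x|^2\int_0^1t^2(\Delta w)(tx)\,dt .
\]
Multiply by $w$ and integrate over $K$. Since $K$ is star-shaped about the origin, $\|\zeta_w\|_{\infty,K}\le\|w\|_{\infty,K}\preceq\|w\|_{0,K}$, and we obtain
\begin{equation}\label{eq:coer}
\|w\|_{0,K}\preceq\|Lw\|_{0,K}+\|\Delta w\|_{\infty,K}.
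\end{equation}
By Markov's inequality, $|\Delta w|\ge\frac12\|\Delta w\|_{\infty,K}$ on a disc in $K$ of radius $\gtrsim p^{-2}$. On that disc $\max|g|\gtrsim p^{-2J}$, because $g$ has degree $J$ and $\|g\|_{\infty,K}=1$. Using also \eqref{eq:dil} for $K'$, we find
\begin{equation}\label{eq:coer2}
\|\Delta w\|_{\infty,K}\preceq\|g\Delta w\|_{\infty,K}\lesssim e^{3\varepsilon p}\|g\Delta w\|_{\infty,K'}\preceq e^{3\varepsilon p}\|g\Delta w\|_{0,K'}.
\end{equation}
By \eqref{eq:coer} and \eqref{eq:coer2}, the bilinear form
\[
c(w,w')=(Lw,Lw')_{0,K}+(\chi_0\chi g^2\Delta w,\Delta w')_{0,K}
\]
on $\PP_{p-2}$ satisfies $\|w\|_{0,K}^2\preceq e^{6\varepsilon p}c(w,w)$. Let $w$ solve $c(w,w')=(r,w')_{0,K}$ for all $w'\in\PP_{p-2}$. Then $\|w\|_{0,K}\preceq e^{6\varepsilon p}\|r\|_{0,K}$. Take $\zeta=Lw$ and $\sigma=\Delta w$. The stated identity follows by integrating by parts twice in the second term of $c$, and the bound follows from the inverse inequalities.
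\end{proof}

For $\rho>0$, let $X_\rho$ be the space of bounded holomorphic functions on the strip $\{x+iy\in\mathbb C^2:|y|<\rho\}$ that are real on $\R^2$ and vanish on $\partial\Omega$. It is a Banach space under the supremum norm. Each of its elements is real analytic on $\R^2$ and solves \eqref{eq:P} with a real analytic load.

\begin{lem}\label{lem:bad}
For large $p$ there is $u\in C_c^\infty(K)$ whose discrete approximation $u_h$, computed with $f=-\Delta u$, satisfies
\begin{equation}\label{eq:bad1}
1\preceq|\Pn u_h|_{1,K},\qquad\text{while}\qquad\|u\|_{k+1,K}\preceq e^{-b_0p/2}\quad\text{for each fixed }k.
\end{equation}
Moreover there is $\rho_0=\rho_0(\gamma,\widetilde\gamma,\Omega)>0$ with the following property. For all $p$ above a threshold that may depend on the mesh, there is $U\in X_{\rho_0}$ whose discrete approximation $U_h$ satisfies
\begin{equation}\label{eq:bad2}
1\preceq|\Pn U_h|_{1,K},\qquad\text{while}\qquad\|U\|_{X_{\rho_0}}\preceq e^{-b_0p/4}.
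\end{equation}
\end{lem}
\begin{proof}
Let $q$ be given by Lemma \ref{lem:mode} and apply Lemma \ref{lem:onto} to $r=\Delta q$. Then $\|\zeta\|_{0,K}+\|\sigma\|_{0,K}\preceq e^{-b_0p/2}$. Put
\[
U=\chi g^2\sigma,\qquad u=\chi_0U,\qquad\tilde q=q-\zeta .
\]

\emph{The discrete solution is not small.}
For $f=-\Delta u$ we have $f_h=-\Delta\tilde q$ in $K$, and $f_h=0$ elsewhere. Functions in $V_h$ vanish on $e$, so \eqref{eq:Ph} reads
\begin{equation}\label{eq:test}
a_h(u_h,v)=a^K(\tilde q,\Pn v)-(\partial_n\tilde q,v)_{0,\partial K\setminus e}\qquad\forall v\in V_h .
\end{equation}
For large $p$ we have $|\tilde q|_{1,K}\le2$, $a^K(\tilde q,q)\ge\frac12$ and $\|\nabla\tilde q\|_{\infty,\partial K\setminus e}\preceq e^{-b_0p/2}$. The choice $v=v_q$ gives
\begin{equation}\label{eq:big}
\tfrac12\le a_h(u_h,v_q)\preceq\tn{u_h}.
\end{equation}
As $u_h=0$ on $e$, the Poincar\'e--Friedrichs and trace inequalities for $\Pn u_h$, together with (\textbf{S}), give
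\[
\|u_h\|_{0,\partial K}\lesssim|\Pn u_h|_{1,K}+\|u_h-\Pn u_h\|_{0,\partial K}\preceq\tn{u_h}.
\]
For $v=u_h$, the last term in \eqref{eq:test} thus has modulus $\preceq e^{-b_0p/2}\tn{u_h}$. By \eqref{eq:big}, this is at most $\frac12\tn{u_h}^2$ for large $p$. Hence $\tn{u_h}^2\le4|\Pn u_h|_{1,K}$, and \eqref{eq:big} gives $1\preceq|\Pn u_h|_{1,K}$.

\emph{The exact solutions are small.}
For large $p$, the polynomial $g^2\sigma$ has degree at most $2p$. Outside $K$ we have $d(x)\ge\max\{2d_0,\dist(x,K)\}$. Combining \eqref{eq:growth}, \eqref{eq:chi} and \eqref{eq:tau}, we get for $x\in\R^2$ and $|y|\le1$
\begin{equation}\label{eq:U}
|U(x+iy)|\preceq e^{-b_0p/2}\exp\Big(p\big(\tau|y|^2+2C_1|y|^{1/4}-\tfrac12\tau d(x)^2\big)\Big).
\end{equation}
Choose $\rho_0\le1$ with $\tau\rho_0^2+2C_1\rho_0^{1/4}\le b_0/4$. Since $g=0$ on $\partial\Omega$, we have $U\in X_{\rho_0}$, with the norm stated in \eqref{eq:bad2}. Cauchy's estimates on polydiscs of radius $p^{-4}$ turn \eqref{eq:U} into
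\[
|D^\alpha U(x)|\preceq e^{-b_0p/2}e^{-\tau pd(x)^2/4},\qquad x\in\R^2,
\]
for each fixed $\alpha$. This completes the proof of \eqref{eq:bad1}.

\emph{Removing the cutoff.}
The function $U-u$ is supported where $d\ge d_0$. By the last bound and \eqref{eq:tau},
\[
\|\Delta(U-u)\|_{0,\R^2}\preceq e^{-\tau pd_0^2/8}\le e^{-(C_1+1)p}.
\]
Test the equation for $U_h-u_h$ with $U_h-u_h$. The Poincar\'e inequality and Lemma \ref{lem:crude} give $\tn{U_h-u_h}\preceq\operatorname{diam}(\Omega)\,e^{-p}$, where the diameter is that of the rescaled domain. The lower bound in \eqref{eq:bad2} follows from that in \eqref{eq:bad1}.
\end{proof}

\subsection{$hp$ estimate in the energy norm}

\begin{thm}\label{thm:sob}
Let the mesh be quasiuniform, that is $h\lesssim h_{\min}$. There are $b,B>0$, depending only on $\gamma$, $\widetilde\gamma$ and $\Omega$, such that for every integer $k\ge1$ and all $p\ge p_0$,
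\[
h^ke^{bp}\le\sup_{0\ne u\in H^{k+1}(\Omega)\cap H^1_0(\Omega)}\frac{|u-u_h|_{1,\Omega}}{\|u\|_{k+1,\Omega}}\le h^ke^{Bp}.
\]
The threshold $p_0$ depends on $k$ but not on $h$. The same bounds hold with $|u-\Pn u_h|_{h,1}$ in the numerator.
\end{thm}
\begin{proof}
For $p\ge k$, the upper bounds follow from Corollary \ref{cor:upper} and the Bramble--Hilbert lemma. For the lower bounds take $u$ from \eqref{eq:bad1}. Both errors are at least $|\Pn u_h|_{1,K}-|u|_{1,K}$, which for large $p$ is bounded below by a fixed negative power of $p$. In the original variables, $\|u\|_{k+1,\Omega}\preceq h_K^{-k}e^{-b_0p/2}$. So we may take $b=b_0/4$.
\end{proof}

\begin{remark}
Let $h\to0$ with $p=p(h)\ge p_0$. The worst case error in $H^{k+1}$ tends to zero if $p\le\frac k{2B}\log\frac1h$, and to infinity if $p\ge\frac{2k}b\log\frac1h$. The degree can therefore grow at most logarithmically in $1/h$.
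\end{remark}

\section{Exponential divergence for analytic solutions}\label{sec:runge}

The solutions in Lemma \ref{lem:bad} depend on $p$. We now combine them into a single solution, by the usual probabilistic form of the condensation of singularities.

\begin{thm}\label{thm:runge}
Fix any mesh satisfying (\textbf{D1}) and (\textbf{D2}). Use the standard stabilization \eqref{eq:dofi}, or any other satisfying (\textbf{S}). There are $b,\rho_0,\rho_1>0$, depending only on $\gamma$, $\widetilde\gamma$ and $\Omega$, with the following properties.
\begin{itemize}
\item[(i)] For $u$ in a dense subset of $X_{\rho_0h_{\min}}$, each of the four errors
\[
|u-u_h|_{1,\Omega},\qquad\|u-u_h\|_{0,\Omega},\qquad|u-\Pn u_h|_{h,1},\qquad\|u-\Pn u_h\|_{0,\Omega}
\]
is at least $e^{bp}$ for all but finitely many $p$.
\item[(ii)] For every $u\in X_{\rho_1h}$, the errors $|u-u_h|_{1,\Omega}$ and $|u-\Pn u_h|_{h,1}$ are $O(e^{-p})$.
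\end{itemize}
\end{thm}
\begin{proof}
In this proof, constants and thresholds may depend on the mesh.

(i) Let $K$ be the element of Section \ref{sec:excite} and $X=X_{\rho_0h_{\min}}$. For each $p$, the map $\mathcal N_p(u)=|\Pn u_h|_{1,K}$ is a continuous seminorm on $X$. Scale the function $U$ of \eqref{eq:bad2} back to the original variables and multiply it by $e^{b_0p/8}$. For large $p$ this gives $W_p\in X$ with
\[
\|W_p\|_X\le e^{-b_0p/9},\qquad\mathcal N_p(W_p)\ge e^{b_0p/9}.
\]
Let $u^0\in X$ be arbitrary, and let $t_j$ be independent random variables, uniformly distributed in $[-1,1]$. The series
\[
u=u^0+\sum_{j\ge j_0}t_jW_j
\]
converges in $X$, and $\|u-u^0\|_X$ is as small as we wish if $j_0$ is large.

Fix $p\ge j_0$ and all $t_j$ with $j\ne p$. By the triangle inequality, the set of $t_p$ for which $\mathcal N_p(u)\le e^{b_0p/10}$ has diameter at most $2e^{-b_0p/90}$. This event therefore has probability at most $e^{-b_0p/90}$. By the Borel--Cantelli lemma, almost surely
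\[
|\Pn u_h|_{1,K}>e^{b_0p/10}\quad\text{for all but finitely many }p .
\]
Fix such a $u$. We have
\begin{gather*}
|\Pn u_h|_{1,K}\le|u_h|_{1,K},\qquad|\Pn u_h|_{1,K}\preceq\|\Pn u_h\|_{0,K},\\
|\Pn u_h|_{1,K}^2\le a_h(u_h,u_h)\le\|f\|_{0,\Omega}\|u_h\|_{0,\Omega}.
\end{gather*}
Since $u$ and $f$ do not depend on $p$, the claim follows with $b=b_0/11$.

(ii) Take $\rho_1=2e^{2C_1+2}$. On each element let $r$ be the Taylor polynomial of degree $p$ of $u$ at a point of that element. By Cauchy's estimates on complex lines, $|u-r|\le2(2/\rho_1)^{p+1}\|u\|_{X_{\rho_1h}}$ on the complex ball of radius $2h$ about this point. Hence $|u-r|_{h,1}+h|u-r|_{h,2}=O(e^{-(2C_1+2)p})$, and Corollary \ref{cor:upper} applies.
\end{proof}

\begin{remark}
The solutions in (i) meet the analyticity hypothesis of the exponential convergence theorem of \cite{hp}. That theorem assumes a stabilization uniform in $p$, and we have shown that its conclusion is false for \eqref{eq:dofi}. The tests of \cite{hp} are consistent with this. Their analytic solution $\sin(\pi x_1)\sin(\pi x_2)$ belongs to every $X_\rho$ and falls under (ii). Their singular solution has $f=0$, and then the constraint in $\mathcal D$ only asks that a harmonic function be approximated by harmonic polynomials.
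\end{remark}

\begin{remark}
The stabilizations of \cite{corner,AMV} have algebraic stability bounds, so they converge exponentially for every analytic solution. In particular, orthonormalizing the monomials in \eqref{eq:dofi}, as in \cite{AMV}, does more than improve the conditioning: it turns a divergent method into a convergent one. We make no claim about the diagonal recipe of \cite{BDR}, or about schemes whose consistency term is not built on $\Pn$.
\end{remark}

\section{Appendix}

\subsection{An explicit rate on squares}

The constant in Lemma \ref{lem:mode} is small, and we have not tried to optimize it. On a square a direct argument gives an explicit rate.

\begin{thm}
If $K$ is a square, then $\alpha_*(K)\preceq c_\square^{-2p}$, where
\[
c_\square=\frac{\Gamma(1/4)^2}{2\pi^{3/2}}=1.1803\ldots
\]
\end{thm}
\begin{proof}
Take $K=(-1,1)^2$ and $z=x_1+ix_2$. The logarithmic capacity of $\overline K$ is $c_\square$, so every monic polynomial in $z$ of degree $p$ has supremum at least $c_\square^p$ on $K$ \cite[Chapter 5]{Ransford}. Let $\widetilde T_j$ be the monic Chebyshev polynomials, for which $|\widetilde T_j|\le2^{1-j}$ on $[-1,1]$. With $n=p+1$, set
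\[
Q=\sum_{j=0}^n\binom nji^j\,\widetilde T_{n-j}(x_1)\widetilde T_j(x_2),\qquad q=z^n-Q .
\]
Then $|Q|\le4$ on $K$, the polynomial $q$ has total degree at most $p$, and $\|\Delta q\|_{0,K}=\|\Delta Q\|_{0,K}\preceq1$. If $\eta$ is a complex valued harmonic polynomial of degree at most $p$, then $\partial_z(z^n-\eta)$ is a polynomial in $z$ with leading term $nz^p$. Since $\|\nabla Q\|_{\infty,K}\preceq1$, it follows that $c_\square^p\preceq|q-\eta|_{1,K}$ for large $p$. Apply \eqref{eq:alpha} to the real and imaginary parts of $q$.
\end{proof}

At $p=10$ the factor $c_\square^{2p}$ is below $30$. In the range of degrees commonly tested, such growth is hard to tell from a power of $p$.

\subsection{Polyhedral elements}

Let $K\subset\R^3$ be a fixed Lipschitz polyhedron. Consider a local virtual space with $\Delta v\in\PP_{p-2}$ in $K$. Let its degrees of freedom be nodal values on the edges and scaled monomial moments on the faces and in $K$. Use the stabilization \eqref{eq:dofi} multiplied by $h_K$.

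\begin{thm}
There is $b=b(K)>0$ such that $\alpha_*(K)\le e^{-bp}$ for all sufficiently large $p$.
\end{thm}
\begin{proof}
Let $h_K=1$; constants may depend on $K$. Construct $v_q$ as in Lemma \ref{lem:bubble}, so that $\|\Pn v_q\|_{\infty,K}\preceq|q|_{1,K}$. The first part of Lemma \ref{lem:disc} holds on a ball with the same proof, so the internal moments of $v_q$ are $\lesssim|q|_{1,K}$. Thus $\tn{v_q}_K\preceq|q|_{1,K}$, and \eqref{eq:alpha} remains valid.

Put the origin at a vertex of the convex hull of $K$. Choose coordinates such that $x_1\ge|x|\cos\theta$ on $K$ for some $\theta\in[\pi/4,\pi/2)$. The function $\varphi=(\delta+x_1+ix_2)^{-1}$ is harmonic in $K$. Step 1 of Lemma \ref{lem:mode}, with $\beta=0$ and $e^{i\omega}$ replaced by $1$, gives $\varphi_p$ of degree at most $p$ with $\|\varphi-\varphi_p\|_{W^{2,\infty}(K)}\preceq e^{-sp}$, where $\sinh^2s=\delta\cos^3\theta$.

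For some unit vector $\nu$ and some $c>0$, the polyhedron contains the balls of center $t\nu$ and radius $ct$ for $0<t\le c$. A bounded harmonic function on a ball extends holomorphically to a concentric complex ball of proportional radius, with a proportional bound. Let $\eta$ be a complex valued harmonic polynomial of degree at most $p$. It follows that $|(\varphi-\eta)(t\nu)|\lesssim\|\varphi-\eta\|_{\infty,K}$ for $t$ in a circular sector of $\mathbb C$ with apex $0$. This sector does not depend on $\delta$.

Apply \eqref{eq:BW}, for this sector, to the polynomial
\[
F(t)=1-\big(\delta+t(\nu_1+i\nu_2)\big)\eta(t\nu)=\big(\delta+t(\nu_1+i\nu_2)\big)(\varphi-\eta)(t\nu).
\]
It has degree at most $p+1$ and equals $1$ at $t=-\delta/(\nu_1+i\nu_2)$. Hence $1\lesssim\exp(Cp\delta^\lambda)\|\varphi-\eta\|_{\infty,K}$, with $C$ and $\lambda>1/2$ independent of $\delta$. Fix $\delta$ so small that $C\delta^\lambda\le s/2$. For large $p$ we get $e^{-sp/2}\lesssim\|\varphi_p-\eta\|_{\infty,K}$. Constants may be added to $\eta$, so this implies $e^{-sp/2}\preceq|\varphi_p-\eta|_{1,K}$. Since $\|\Delta\varphi_p\|_{0,K}\preceq e^{-sp}$, \eqref{eq:alpha} gives $\alpha_*(K)\preceq e^{-sp}$.
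\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AMV} P.~F. Antonietti, L. Mascotto, M. Verani. A multigrid algorithm for the $p$-version of the virtual element method. \emph{ESAIM Math. Model. Numer. Anal.} 52 (2018), 337--364.
\bibitem{BabSuri} I. Babu\v ska, M. Suri. The optimal convergence rate of the $p$-version of the finite element method. \emph{SIAM J. Numer. Anal.} 24 (1987), 750--776.
\bibitem{volley} L. Beir\~ao da Veiga, F. Brezzi, A. Cangiani, G. Manzini, L.~D. Marini, A. Russo. Basic principles of virtual element methods. \emph{Math. Models Methods Appl. Sci.} 23 (2013), 199--214.
\bibitem{hitch} L. Beir\~ao da Veiga, F. Brezzi, L.~D. Marini, A. Russo. The hitchhiker's guide to the virtual element method. \emph{Math. Models Methods Appl. Sci.} 24 (2014), 1541--1573.
\bibitem{hp} L. Beir\~ao da Veiga, A. Chernov, L. Mascotto, A. Russo. Basic principles of $hp$ virtual elements on quasiuniform meshes. arXiv:1508.02242; \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1567--1598.
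\bibitem{corner} L. Beir\~ao da Veiga, A. Chernov, L. Mascotto, A. Russo. Exponential convergence of the $hp$ virtual element method in presence of corner singularities. \emph{Numer. Math.} 138 (2018), 581--613.
\bibitem{BDR} L. Beir\~ao da Veiga, F. Dassi, A. Russo. High-order virtual element method on polyhedral meshes. \emph{Comput. Math. Appl.} 74 (2017), 1110--1122.
\bibitem{BLR} L. Beir\~ao da Veiga, C. Lovadina, A. Russo. Stability analysis for the virtual element method. \emph{Math. Models Methods Appl. Sci.} 27 (2017), 2557--2594.
\bibitem{BM} C. Bernardi, Y. Maday. Polynomial interpolation results in Sobolev spaces. \emph{J. Comput. Appl. Math.} 43 (1992), 53--80.
\bibitem{BS} S.~C. Brenner, L.-Y. Sung. Virtual element methods on meshes with small edges or faces. \emph{Math. Models Methods Appl. Sci.} 28 (2018), 1291--1336.
\bibitem{ill} L. Mascotto. Ill-conditioning in the virtual element method: stabilizations and bases. arXiv:1705.10581; \emph{Numer. Methods Partial Differential Equations} 34 (2018), 1258--1281.
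\bibitem{survey} L. Mascotto. The role of stabilization in the virtual element method: a survey. arXiv:2304.10968, 2023.
\bibitem{Melenk} J.~M. Melenk. Operator adapted spectral element methods I: harmonic and generalized harmonic polynomials. \emph{Numer. Math.} 84 (1999), 35--69.
\bibitem{Ransford} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\end{thebibliography}}

\end{document}
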